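\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}

\begin{document}

\title{The pure death limit of critical branching:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Sagitov states that a critical Galton-Watson process with overlapping generations, conditioned on survival, converges to a pure death process coming down from infinity, provided the life length satisfies $t^2\rP(L>t)\to d<\infty$. We give a short self-contained proof, which compares the generating functions with solutions of a Riccati equation by induction over time.

For $d=0$ we obtain the theorem exactly as stated. For $d>0$ the original statement is false, and we prove it with two corrections. The formulas for the joint distributions change, and a mild condition on the descendants of old individuals is added. We show that this condition is necessary as well as sufficient.
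\end{abstract}

\section{Introduction}\label{int}

A population starts from one individual born at time $0$. This founder has an integer life length $L\ge1$ and bears $N$ children at integer ages $1\le\tau_1\le\ldots\le\tau_N\le L$, with arbitrary dependence between these variables. The lives of her descendants are independent copies of her own. An individual born at time $n$ with life length $L$ is alive at times $n,\ldots,n+L-1$. The number $Z(t)$ of individuals alive at time $t$ is called a Galton-Watson process with overlapping generations, or \textit{GWO-process}. For non-integer $x$, we set $Z(x):=Z(\lfloor x\rfloor)$. State $0$ is absorbing, so the survival probability $Q(t):=\rP(Z(t)>0)$ is non-increasing.

Put $a:=\rE(\tau_1+\ldots+\tau_N)$ and $b:=\frac12\mathrm{Var}(N)$. Throughout the paper we assume
\begin{equation}\label{H}
\rE(N)=1,\qquad 0<b<\infty,\qquad a<\infty,\qquad \lim_{t\to\infty}t^2\rP(L>t)=d\in[0,\infty).
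\end{equation}
Under these conditions,
\begin{equation}\label{h}
tQ(t)\to h:=\frac{a}{2b}\big(1+\sqrt{1+c}\big),\qquad c:=4bda^{-2}.
\end{equation}
This is due to Vatutin \cite{V} for the Bellman-Harris processes and to Topchii \cite{T} in general; it is reproved below. Sagitov \cite[Theorem 1]{S} went further, asserting that under \eqref{H} the process $(Z(ty),y>0)$, given $Z(t)>0$, converges to a pure death process whose law depends only on $c$. His argument, the only one we know of, linearises the equation for $Q(t)$ around $h/t$, studies the record values of $|tQ(t)-h|\ln t$, and is then transferred to multivariate generating functions.

Our proof needs no linearisation and treats all dimensions at once. The branching recursion is monotone and does not magnify errors. A rescaled solution of a Riccati equation satisfies this recursion with an error $o(t^{-2})$ per step, so after $O(t)$ steps the total error is $o(t^{-1})$, which is the precision required.

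The proof also shows that for $d>0$ the statement in \cite{S} must be corrected in two ways. First, the joint distributions of the limit are different, see Section \ref{main}. Second, one needs the condition
\begin{equation}\label{A}
t\sum_{s=t+1}^{2t}e(s)\to0,\quad t\to\infty,\qquad\text{where } e(s):=\rP(L>s,\,Z(s)>1).
\end{equation}
It says that an old founder seldom has living descendants. Given \eqref{H}, it holds in each of the following cases:
\begin{itemize}
\item[-] $d=0$, because $e(s)\le\rP(L>s)$;
\item[-] all births occur at the mother's death (the Bellman-Harris and Sevastyanov processes), because then $e(s)=0$;
\item[-] $\rE(\tau_1\ln\tau_1+\ldots+\tau_N\ln\tau_N)<\infty$, see Section \ref{cond}.
\end{itemize}
No generality is lost by assuming \eqref{A}: we show that it follows from the convergence of $(Z(t)\,|\,Z(t)>0)$ asserted in \cite{S}.

Several ingredients are borrowed. From \cite{S} we take the truncation of $L$ at a level proportional to $t$, estimate \eqref{NL}, the splitting used for Lemma \ref{late}, and the identity opening Section \ref{gf}. Comparing $Q(t)$ with multiples of $1/t$ is credited there to \cite{T}. That a monotone, stable and consistent scheme converges is a standard principle of numerical analysis, see \cite{BS}, and the scaling used for Proposition \ref{rough} is familiar from the theory of concave operators \cite{K}. For a passage from a branching recursion to a differential equation in a related problem, see \cite{LS}. No result of these works is assumed. Other limit theorems for processes with long-living individuals are surveyed in \cite{T2}; we have not been able to compare \eqref{A} with the conditions used there.

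We end the introduction with an example where \eqref{H} holds and \eqref{A} fails. Let $\rP(L\ge n)=n^{-2}$ for $n\ge1$, so that $d=1$. Put
\[
n_m:=2^{m^3},\qquad S:=\bigcup_{m\ge1}\{n:\ n_m<n\le 2n_m,\ m^2\text{ divides }n\}.
\]
Then $\sum_{n\in S}n^{-1}\le\sum_m(m^{-2}+n_m^{-1})<\infty$ and $\sum_{n\in S}n^{-2}<1$. An individual has one child at each age $n\in S$ with $n\le L$. Independently, she has one child at age $1$ with probability $1-\sum_{n\in S}n^{-2}$. Thus $\rE(N)=1$, $a<\infty$, and $b>0$. The birth ages are distinct, so $N^2\le2\sum_j\tau_j$ and $b<\infty$.

If $\frac32n_m<s\le2n_m$ and $L>s$, the founder gives birth in each of the intervals $(s-im^2,s-(i-1)m^2]$, $1\le i\le n_m/(2m^2)$. By \eqref{h}, we have $Q(n)\ge q_1/n$ for some $q_1>0$ and all $n\ge1$. Therefore
\[
\rP(Z(s)=1\,|\,L>s)\le\prod_{i\le n_m/(2m^2)}\big(1-Q(im^2)\big)\le\exp\Big(-\frac{q_1}{m^2}\ln\frac{n_m}{2m^2}\Big)\to0,\quad m\to\infty.
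\]
Hence $s^2e(s)\to1$ uniformly over these $s$, and \eqref{A} fails along $t=n_m$.

\section{The main result}\label{main}

For $0<y_1<\ldots<y_k$ and $z_1,\ldots,z_k\in[0,1]$, put
\[
p_i:=z_1\cdots z_{i-1}(1-z_i),\qquad G(x):=\frac c4\sum_{i=1}^k\frac{p_i}{(x+y_i-y_1)^2},\quad x>0.
\]
By Lemma \ref{ode} below, the Riccati equation
\begin{equation}\label{ric}
u'+u^2=G
\end{equation}
has a unique positive solution on $(0,\infty)$ with $u(0+)=\infty$. Define
\[
U(\bar y;\bar z)=U(y_1,\ldots,y_k;z_1,\ldots,z_k):=u(y_1).
\]
For $k=1$ the solution is a multiple of $1/x$, and
\begin{equation}\label{U1}
U(y;z)=\frac{1+\sqrt{1+c(1-z)}}{2y}.
\end{equation}
Population sizes are viewed as elements of the compact space $\{0,1,\ldots,\infty\}$, with $0^0=1$ and $z^\infty=0$ for $z<1$.

\begin{theorem}\label{thm}
Consider a GWO-process satisfying \eqref{H}.

{\rm(i)} If \eqref{A} holds, then
\[
(Z(ty),0<y<\infty\,|\,Z(t)>0)\stackrel{\rm fdd}{\longrightarrow}(\eta(y),0<y<\infty),\quad t\to\infty.
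\]
The limit is a pure death process coming down from infinity: its paths are non-increasing, equal to $\infty$ for small $y$, and equal to $0$ for large $y$. Its law depends only on $c$. Namely, for $z_1,\ldots,z_k\in[0,1)$ and $j:=\#\{i:y_i<1\}$,
\begin{equation}\label{law}
\rE\big(z_1^{\eta(y_1)}\cdots z_k^{\eta(y_k)}\big)=\frac{U(y_1,\ldots,y_j,1;z_1,\ldots,z_j,0)-U(\bar y;\bar z)}{U(1;0)}.
\end{equation}

{\rm(ii)} Conversely, if $\rE(z^{Z(t)}|Z(t)>0)\to1-U(1;z)/U(1;0)$ for some $z\in(0,1)$, then \eqref{A} holds.
\end{theorem}

In particular,
\begin{equation}\label{one}
\rE(z^{\eta(y)})=1-\frac{1+\sqrt{1+c(1-z)}}{(1+\sqrt{1+c})y},\qquad \rP(\eta(y)=0)=1-\frac1y,\qquad y\ge1.
\end{equation}

The rest of this section compares Theorem \ref{thm} with \cite{S} and is not used in the proof. The formulas of \cite{S} are what \eqref{law} becomes if, in the definition of $U$, the function $u(x)$ is replaced by $\alpha(x)/x$, where
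\[
\alpha(x):=\tfrac12\big(1+\sqrt{1+4x^2G(x)}\big).
\]
The two functions coincide when $x^2G(x)$ is constant. So the two statements agree completely for $d=0$, and they agree on \eqref{one} for all $d$.

Suppose, however, that $c>0$, $k\ge2$, $z_1>0$, and $z_2<1$. Then $\alpha'>0$. Since $\alpha^2-\alpha=x^2G$, the difference $\Delta:=1/u-x/\alpha$ satisfies
\[
\Delta'=-G\cdot(1/u+x/\alpha)\,\Delta+x\alpha'/\alpha^2,\qquad\Delta(0+)=0.
\]
Thus $\Delta'>0$ wherever $\Delta\le0$, which forces $\Delta>0$ on $(0,\infty)$, that is, $u(x)<\alpha(x)/x$. Consequently, for $1\le y_1<y_2$ the joint law stated in \cite{S} is incorrect whenever $d>0$, even for the Bellman-Harris processes.

Both corrections trace back to \cite[Section 4.1]{S}. Passing from a mother to her daughter preserves the differences between the observation times and changes their ratios. For this reason the whole function $G$ matters, and not only the value $G(y_1)$ used there. Also, the remainder $D_k$ of \cite[Lemma 5]{S} contains a term accounting for the descendants of a living founder, and this term need not be $o(t^{-2})$.

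\section{Proof of the Riccati asymptotics}\label{core}

The founder's children start independent copies $Z_j(\cdot)$ of the process, which vanish at negative times, and
\begin{equation}\label{br}
Z(s)=1_{\{L>s\}}+\sum\nolimits_{j=1}^NZ_j(s-\tau_j).
\end{equation}
This leads to the operator
\[
F_\ell f(s):=\rE\Big(1-\prod\nolimits_{j=1}^N\big(1-f(s-\tau_j)\big);\,L\le\ell\Big),
\]
defined whenever $f$ takes values in $[0,1]$ at the integers of $[s-\ell,s)$. The variables $r,s$ are always integers.

\subsection{Outline of the proof}

We use four lemmas and two propositions. Lemmas \ref{mon} and \ref{exp} describe $F_\ell$ and yield the rough bounds of Proposition \ref{rough}. These bounds start the induction that proves Proposition \ref{sharp}, and by Lemma \ref{ode} their lack of precision disappears in the limit.

\begin{lemma}\label{mon}
Let $f_1,f_2$ take values in $[0,1]$ and satisfy $f_1\le\lambda f_2+\kappa$ on $[s-\ell,s)$, where $\lambda\ge1$ and $\kappa\ge0$. Then $F_\ell f_1(s)\le\lambda F_\ell f_2(s)+\kappa$.
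\end{lemma}

\begin{lemma}\label{exp}
Let $\delta,\epsilon>0$ and $y\ge\delta+\epsilon$. For a positive $v\in C^1[\delta,y]$, put $v_t(s):=t^{-1}v(s/t)$. Then, uniformly over $(\delta+\epsilon)t\le s\le yt$,
\[
v_t(s)-F_{\epsilon t}v_t(s)=t^{-2}\big(av'(s/t)+bv(s/t)^2\big)+o(t^{-2}),\quad t\to\infty.
\]
\end{lemma}

\begin{proposition}\label{rough}
There are constants $0<q_1\le q_2<\infty$ such that $q_1\le tQ(t)\le q_2$ for $t=1,2,\ldots$
\end{proposition}

\begin{lemma}\label{late}
As $\ell\to\infty$, we have $\sup_{r\ge\ell}\rP(\ell<L\le r,\,Z(r)>0)=o(\ell^{-2})$.
\end{lemma}

\begin{lemma}\label{ode}
Any positive initial value at a point $\delta>0$ determines a positive solution $u_\delta$ of \eqref{ric} on $[\delta,\infty)$. There is exactly one positive solution $u$ on $(0,\infty)$ with $u(0+)=\infty$. If $u_\delta(\delta)\to\infty$ as $\delta\to0$, then $u_\delta(x)\to u(x)$ for all $x>0$.
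\end{lemma}

\begin{proposition}\label{sharp}
Let $0<y_1<\ldots<y_k$, $z_1\in[0,1)$, and $z_2,\ldots,z_k\in[0,1]$. If \eqref{A} holds, then
\[
t\,\rE\big(1-z_1^{Z(ty_1)}\cdots z_k^{Z(ty_k)}\big)\to ab^{-1}U(\bar y;\bar z),\quad t\to\infty.
\]
In the case $k=1$, $z_1=0$, which gives \eqref{h}, condition \eqref{A} is not needed.
\end{proposition}

\subsection{Proof of the lemmas and Proposition \ref{rough}}

\begin{proof}[Proof of Lemma \ref{mon}]
On $[0,1]^n$, the function
\[
H(\bar x):=1-\prod\nolimits_j(1-x_j)=\sum\nolimits_jx_j\prod\nolimits_{i<j}(1-x_i)
\]
has partial derivatives in $[0,1]$, and the second expression shows that $H(\bar x)\le\lambda H(\bar x/\lambda)$. Hence
\[
F_\ell f_1(s)\le\lambda F_\ell(f_1/\lambda)(s)\le\lambda F_\ell f_2(s)+\kappa\rE(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{exp}]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{NL}
\rE(N;L>\ell)\le\sqrt{\rE(N^2;L>\ell)\,\rP(L>\ell)}=o(\ell^{-1}),\quad\ell\to\infty.
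\end{equation}
Write $x_j:=f(s-\tau_j)$ and $R:=\sum_jx_j-H(\bar x)$, so that $0\le R\le\sum_{i<j}x_ix_j$. Since $\rE(N)=1$,
\begin{equation}\label{dec}
f(s)-F_\ell f(s)=\rE\Big(\sum\nolimits_{j=1}^N\big(f(s)-f(s-\tau_j)\big);L\le\ell\Big)+\rE(R;L\le\ell)+f(s)\rE(N;L>\ell).
\end{equation}
Take $f=v_t$ and $\ell=\epsilon t$. By compactness, it is enough to consider sequences with $s/t\to x$. The sum in \eqref{dec}, multiplied by $t^2$, tends to $v'(x)\sum_j\tau_j$ and is bounded in absolute value by $\max|v'|\sum_j\tau_j$. Likewise, $t^2R$ tends to $\binom N2v(x)^2$ and is bounded by $N^2\max v^2$. The last term is $o(t^{-2})$ by \eqref{NL}. As $\rE\binom N2=b$, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rough}]
By \eqref{br},
\[
F_{t/2}Q(t)\le Q(t)\le F_{t/2}Q(t)+\rP(L>t/2).
\]
For $f(s)=m/s$, Lemma \ref{exp} with $v(x)=m/x$, $\delta=\epsilon=\frac12$, and $y=1$ gives
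\[
t^2\big(f(t)-F_{t/2}f(t)\big)\to bm^2-am.
\]

First choose $m>0$ with $bm^2-am>4d$. Then $F_{t/2}f(t)+\rP(L>t/2)\le f(t)$ for all $t$ beyond some $t_0\ge2m+2$. Take $\lambda\ge1$ such that $Q\le\lambda f$ on $[1,t_0]$. By induction and Lemma \ref{mon},
\[
Q(t)\le\lambda F_{t/2}f(t)+\rP(L>t/2)\le\lambda f(t),\quad t>t_0.
\]

Next choose $0<m<a/b$. Then $f(t)\le F_{t/2}f(t)$ for all $t$ beyond some $t_0\ge2m+2$. Every generation is non-empty with positive probability and $\tau_j\ge1$, so $Q$ is positive. Thus we can take $\lambda\ge1$ such that $f\le\lambda Q$ on $[1,t_0]$. By induction and Lemma \ref{mon},
\[
f(t)\le F_{t/2}f(t)\le\lambda F_{t/2}Q(t)\le\lambda Q(t),\quad t>t_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{late}]
Fix $\theta\in(0,1)$. If $L\le\theta r$, each daughter process is alive at time $r$ with conditional probability at most $q_2/((1-\theta)r)$. Therefore
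\[
\rP(\ell<L\le r,\,Z(r)>0)\le\rP(\theta r<L\le r)+\frac{q_2\rE(N;L>\ell)}{(1-\theta)r}.
\]
By \eqref{H} and \eqref{NL}, this is at most $(d(\theta^{-2}-1)+o(1))\ell^{-2}$, uniformly over $r\ge\ell$. Let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ode}]
For $w=1/u$, equation \eqref{ric} reads $w'=1-Gw^2$. The slope never exceeds $1$, and it equals $1$ when $w=0$. So a solution $w_\delta$ with $w_\delta(\delta)>0$ satisfies $0<w_\delta(x)\le w_\delta(\delta)+x$ and exists for all $x\ge\delta$. The distance between two positive solutions is non-increasing, because
\[
(w-\tilde w)'=-G\cdot(w+\tilde w)(w-\tilde w).
\]
Hence at most one positive solution has $w(0+)=0$, and
\[
|w_\gamma(x)-w_\delta(x)|\le w_\gamma(\gamma)+w_\delta(\delta)+\delta,\qquad0<\gamma<\delta\le x.
\]
If $w_\delta(\delta)\to0$, it follows that $w_\delta$ converges locally uniformly on $(0,\infty)$ to a solution $w$ with $0\le w(x)\le x$. This solution is positive, since it would change sign at a zero.
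\end{proof}

\subsection{Proof of Proposition \ref{sharp}}\label{ind}

For a given $t$, fix the time differences $t_i:=\lfloor ty_i\rfloor-\lfloor ty_1\rfloor$ and put
\[
V(s):=z_1^{Z(s+t_1)}\cdots z_k^{Z(s+t_k)},\qquad q(s):=1-\rE(V(s)),\qquad s\ge0.
\]
We need the limit of $tq(\lfloor ty_1\rfloor)$. Only three properties of $V$ will be used.
\begin{itemize}
\item[(a)] $V(s)=1$ if $Z(s)=0$, and $0\le V(s)\le z_1$ otherwise.
\item[(b)] If $L\le s$, then $V(s)=\prod_{j=1}^NV_j(s-\tau_j)$, where $V_j$ is the same functional of the $j$th daughter's family tree.
\item[(c)] If no descendant of the founder is alive at any of the times $s+t_i$, then $1-V(s)=\sum_ip_i1_{\{L>s+t_i\}}$.
\end{itemize}

\textit{Initial bounds.} Fix $\delta\in(0,y_1)$. The substitution $v=ab^{-1}u$ turns \eqref{ric} into
\[
av'+bv^2=g,\qquad g(x):=d\sum\nolimits_{i=1}^kp_i(x+y_i-y_1)^{-2}.
\]
Let $v^-$ and $v^+$ be the solutions on $[\delta,\infty)$ with $v^-(\delta)=(1-z_1)q_1/(2\delta)$ and $v^+(\delta)=2q_2/\delta$. By (a) and Proposition \ref{rough}, we have $(1-z_1)q_1\le sq(s)\le q_2$ for $s\ge1$. By continuity of $v^\pm$, there is then an $\epsilon\in(0,y_1-\delta)$, independent of $t$, such that
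\begin{equation}\label{start}
v_t^-(s)\le q(s)\le v_t^+(s),\qquad\delta t\le s\le(\delta+\epsilon)t.
\end{equation}

\textit{The error in one step.} Let $s$ range over $I_t:=((\delta+\epsilon)t,ty_1]$; all the estimates below are uniform over $I_t$. By (b),
\[
q(s)-F_{\epsilon t}q(s)=\rE(1-V(s);L>\epsilon t).
\]
By (c), the right hand side differs from $\sum_ip_i\rP(L>s+t_i)=t^{-2}g(s/t)+o(t^{-2})$ by at most
\begin{equation}\label{err}
\sum\nolimits_{i=1}^k\rP\big(\epsilon t<L\le s+t_i,\,Z(s+t_i)>0\big)+\sum\nolimits_{i=1}^ke(s+t_i).
\end{equation}
The first sum is $o(t^{-2})$ by Lemma \ref{late}. On the other hand, by Lemma \ref{exp},
\[
v_t^\pm(s)-F_{\epsilon t}v_t^\pm(s)=t^{-2}g(s/t)+o(t^{-2}).
\]
Therefore
\[
\rho(s):=\max_\pm\big|(q-F_{\epsilon t}q)(s)-(v_t^\pm-F_{\epsilon t}v_t^\pm)(s)\big|\le\sum\nolimits_{i=1}^ke(s+t_i)+o(t^{-2}).
\]
The times $s+t_i$ lie in $(\delta t,ty_k]$, which is covered by a bounded number of intervals $(n,2n]$ with $n\ge\lfloor\delta t\rfloor$. So \eqref{A} gives
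\[
\sum\nolimits_{s\in I_t}\rho(s)=o(t^{-1}).
\]
If $k=1$ and $z_1=0$, then $V(s)=0$ whenever $L>s$. In that case the second sum in \eqref{err} can be omitted, and \eqref{A} is not needed.

\textit{Induction.} Let $t$ be so large that $v_t^\pm\le1$ on $[\delta t,ty_1]$, and put $\kappa(s):=\sum_{r\in I_t,\,r\le s}\rho(r)$. We claim that
\[
v_t^-(s)-\kappa(s)\le q(s)\le v_t^+(s)+\kappa(s),\qquad\delta t\le s\le ty_1.
\]
For $s\notin I_t$ this is \eqref{start}. If $s\in I_t$ and the claim holds on $[\delta t,s)$, then by Lemma \ref{mon} with $\lambda=1$,
\[
q(s)-v_t^+(s)\le F_{\epsilon t}q(s)-F_{\epsilon t}v_t^+(s)+\rho(s)\le\kappa(s-1)+\rho(s)=\kappa(s).
\]
The difference $v_t^-(s)-q(s)$ is bounded in the same way, which proves the claim. Taking $s=\lfloor ty_1\rfloor$, we get
\[
v^-(y_1)\le\liminf_{t\to\infty}tq(\lfloor ty_1\rfloor)\le\limsup_{t\to\infty}tq(\lfloor ty_1\rfloor)\le v^+(y_1).
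\]
By Lemma \ref{ode}, both bounds tend to $ab^{-1}U(\bar y;\bar z)$ as $\delta\to0$.\qed

\section{Proof of Theorem \ref{thm}}

\subsection{Conditioned generating functions}\label{gf}

Since state $0$ is absorbing,
\[
\rE\Big(\prod_{i=1}^kz_i^{Z(ty_i)};Z(t)>0\Big)=\rE\Big(1-0^{Z(t)}\prod_{i=1}^jz_i^{Z(ty_i)}\Big)-\rE\Big(1-\prod_{i=1}^kz_i^{Z(ty_i)}\Big).
\]
Divide by $Q(t)$ and apply Proposition \ref{sharp} three times. The conditioned generating function converges to the right hand side of \eqref{law}.

This holds for every subset of the times $y_1,\ldots,y_k$. By the Stone-Weierstrass theorem, the functions $\bar n\mapsto\prod_{i\in J}z_i^{n_i}$, with $J\subset\{1,\ldots,k\}$ and $z_i\in[0,1)$, span a dense set of continuous functions on $\{0,1,\ldots,\infty\}^k$. Hence the finite-dimensional distributions converge weakly. Their limits are consistent and define a process $\eta(\cdot)$ satisfying \eqref{law}.

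\subsection{The limit is a pure death process}

Take $k=2$ and $(z_1,z_2)=(z,1)$ with $0<z<1$. Let $B(s)$ be the event that nobody born after time $s$ is alive at time $s+t_2$. Both $z^{Z(s)}$ and $z^{Z(s)}1_{B(s)}$ have properties (a)--(c), so Section \ref{ind} gives the same limit for both. Subtracting, and writing $B:=B(\lfloor ty_1\rfloor)$, we find
\begin{equation}\label{new}
\rE(z^{Z(ty_1)};B^c)=o(t^{-1}).
\end{equation}
On $B$ we have $Z(ty_2)\le Z(ty_1)$. So \eqref{new} and \eqref{h} give $\rP(\eta(y_1)=n,\,\eta(y_2)>n)=0$ for every finite $n$, that is, $\eta(y_2)\le\eta(y_1)$ almost surely. To obtain a version with non-increasing paths, keep $\eta$ on a countable dense set containing the discontinuities of the monotone function $\rE(2^{-\eta(y)})$, and take right limits along this set elsewhere. By \eqref{one}, the paths eventually reach $0$.

Now let $y_1=y<1=y_2$. On $B\cap\{Z(t)>0\}$, somebody born in $[0,ty]$ has a life length exceeding $t(1-y)$. The mean number $\beta(n)$ of births at time $n$ is at most $1$, by induction from $\beta(0)=1$ and $\beta(n)=\rE\sum_j\beta(n-\tau_j)$. Together with \eqref{new}, this gives
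\[
\rE(z^{Z(ty)};Z(t)>0)\le(ty+1)\rP(L>t(1-y))+o(t^{-1}).
\]
Dividing by $Q(t)$ and letting $t\to\infty$ and then $z\to1$, we obtain
\[
\rP(\eta(y)<\infty)\le dh^{-1}y(1-y)^{-2}\to0,\quad y\to0.
\]
So the paths equal $\infty$ for small $y$, and part (i) is proved.

\subsection{Condition \eqref{A}}\label{cond}

To prove part (ii), put $q(s):=1-\rE(z^{Z(s)})$. The hypothesis and \eqref{h} give $sq(s)\to m:=ab^{-1}U(1;z)$, and $bm^2-am=d(1-z)$ by \eqref{U1}. For $t<s\le2t$,
\begin{equation}\label{nec}
q(s)-F_{t/2}q(s)=\rE(1-z^{Z(s)};L>t/2)\ge(1-z)\rP(L>s)+z(1-z)e(s).
\end{equation}
Expand the left hand side by \eqref{dec}. The last two terms of \eqref{dec} add up to $bm^2s^{-2}+o(t^{-2})$ uniformly in $s$, as in the proof of Lemma \ref{exp}, where no derivative was used for them. The first term telescopes when summed over $s$: for a fixed $\tau$,
\[
t\sum_{s=t+1}^{2t}\big(q(s)-q(s-\tau)\big)=t\sum_{i=0}^{\tau-1}\big(q(2t-i)-q(t-i)\big)\to-\frac{m\tau}2,
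\]
and for $\tau\le t/2$ this expression is at most $2q_2\tau$ in absolute value. By dominated convergence,
\[
t\sum_{s=t+1}^{2t}\big(q(s)-F_{t/2}q(s)\big)\to\frac{bm^2-am}2=\frac{d(1-z)}2.
\]
The sum $t\sum_{s=t+1}^{2t}(1-z)\rP(L>s)$ has the same limit, so \eqref{nec} implies \eqref{A}. This completes the proof of Theorem \ref{thm}.\qed

\medskip
Next we verify the moment criterion of Section \ref{int}. For $t<s\le2t$,
\[
e(s)\le\rE\Big(\sum\nolimits_{j:\,\tau_j\le s}Q(s-\tau_j);L>t\Big).
\]
Sum over these $s$. By Proposition \ref{rough}, a birth with $\tau_j\le t/2$ contributes at most $2q_2$, and any other birth contributes $O(\ln t)$. Thus
\[
t\sum_{s=t+1}^{2t}e(s)\le2q_2t\,\rE(N;L>t)+O(t\ln t)\,\rE\big(\#\{j:\tau_j>t/2\}\big).
\]
The first term tends to zero by \eqref{NL}, and so does the second if $\rE\sum_j\tau_j\ln\tau_j<\infty$.

Finally, a version of the limit theorem holds under \eqref{H} alone. Let $\hat Z(s)$ count the individuals alive at time $s$ who have no living ancestor. Then $\hat Z(s)>0$ exactly when $Z(s)>0$, and $\hat Z(s)=1$ when $L>s$. With $\hat Z$ in place of $Z$, properties (a) and (b) are unchanged, and bound \eqref{err} holds without its second sum. Hence, by Sections \ref{ind} and \ref{gf}, the finite-dimensional distributions of $(\hat Z(ty),y>0\,|\,Z(t)>0)$ converge to those given by \eqref{law}, whether or not \eqref{A} holds.

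\end{document}
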